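\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Hamilton circles in $5$-connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $5$-connected locally finite planar graph has a Hamilton circle. (A \emph{Hamilton circle} is a simple closed curve in the Freudenthal compactification that visits every vertex and every end.) Bruhn and Yu obtained this conclusion for $6$-connected graphs with finitely many ends. Here neither the ends nor the drawing are restricted. This settles the $5$-connected case of a conjecture of Bruhn; the $4$-connected case is not settled. The proof fits together limits of Tutte paths across finite cuts, and it also allows two edges at a common vertex to be prescribed.
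\end{abstract}

\section{Introduction}

Our terminology is that of Diestel \cite{diestel}. Graphs are simple and may be infinite. A graph is \emph{locally finite} when all its degrees are finite. It is \emph{$k$-connected} when it has more than $k$ vertices and stays connected after the removal of any fewer than $k$ of them.

Whitney \cite{whitney} showed in 1931 that finite $4$-connected plane triangulations have Hamilton cycles, and in 1956 Tutte \cite{tutte} removed the assumption on the faces. Tutte's proof, like the later one of Thomassen \cite{thomassen}, finds a cycle or path whose omitted parts have few neighbors. Paths of this kind are now called Tutte paths.

One way to carry Tutte's theorem to infinite graphs is to ask for a spanning one-way or two-way infinite path. Dean, Thomas and Yu \cite{dty} and Yu \cite{yu} found such paths in $4$-connected planar graphs, under the obvious necessary conditions. Biebighauser and Ellingham \cite{be} found one-way infinite $2$-walks in the $3$-connected case. Results of this type can only apply to graphs with at most two ends.

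A second way, due to Diestel and K\"uhn \cite{dk}, has no such limitation. An \emph{end} of a connected locally finite graph $G$ is a class of rays that no finite vertex set separates. For an end $\omega$ and a finite vertex set $S$, let $C(S,\omega)$ be the component of $G-S$ containing tails of the rays in $\omega$. Adding the ends to $G$, with neighborhoods given by these components, produces the \emph{Freudenthal compactification} $|G|$. \emph{Arcs} and \emph{circles} are homeomorphic images of $[0,1]$ and of the unit circle in $|G|$. An arc or circle is \emph{Hamilton} if it contains every vertex. It then passes through every end exactly once. The main open problem about these circles in planar graphs is the following; see \cite{by,survey,stein}.

\begin{conjecture}[Bruhn]\label{conj}
Every $4$-connected locally finite planar graph has a Hamilton circle.
\end{conjecture}

The closest earlier results are these two.

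\begin{theorem}[Bruhn and Yu \cite{by}]\label{thm:by}
Every $6$-connected locally finite planar graph with finitely many ends has a Hamilton circle.
\end{theorem}

\begin{theorem}[Cui, Wang and Yu \cite{cwy}]
Let $G$ be a $4$-connected locally finite plane graph in which no cycle has infinitely many vertices on both of its sides. Then $G$ has a Hamilton circle.
\end{theorem}

As far as we know, no amount of connectivity was known to suffice without a further hypothesis. Our main result removes the restriction on ends from Theorem \ref{thm:by} and also lowers the connectivity.

\begin{theorem}\label{thm:main}
Every $5$-connected locally finite planar graph has a Hamilton circle. The circle may be required to contain any two given edges with a common endvertex.
\end{theorem}

It is easy to make a limit of finite Tutte paths contain every vertex. The difficulty is that the limit may run through an end several times, as the Hamiltonian curves of K\"undgen, Li and Thomassen \cite{klt} are allowed to do. We prevent this by repeatedly dividing the graph along finite cuts.

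In taking limits of finite Tutte paths we follow Biebighauser and Ellingham \cite{be}, who build on \cite{dty} and on Gao, Richter and Yu \cite{gry}. In both proofs, Tutte paths are fitted together like pieces of a jigsaw. Vertices that a path misses are assigned a place at which to be collected. A limit in the style of K\H{o}nig's Lemma is then taken over the paths and the assignments together. In \cite{be} the places are distinct representative vertices, which the walk visits twice. Here they are disjoint subgraphs, called caps, inside which the path can be rerouted. The idea of dividing at a prescribed point, and letting one path absorb what the other misses, comes from Thomassen's proof. The main new ingredient is the choice of the cut and the caps in Lemma \ref{lem:caps}.

\begin{corollary}\label{cor}
Let $G$ be a $5$-connected locally finite planar graph.
\begin{enumerate}[(a)]
\item If $x\ne y$ and $G+xy$ is planar, then $G$ has a Hamilton arc from $x$ to $y$.
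\item For each vertex $v$, the graph $G-v$ has a Hamilton circle.
\end{enumerate}
\end{corollary}

Section \ref{sec:def} fixes notation, and Section \ref{sec:limit} introduces limits of Tutte paths. The cuts are constructed in Section \ref{sec:struct}. In Section \ref{sec:arcs} we assemble the paths into arcs, and Section \ref{sec:circles} deduces the results above.

\section{Definitions and Connectivity}\label{sec:def}

From now on $G$ is a $5$-connected locally finite graph with a fixed drawing in the plane. We identify a vertex set with the subgraph it induces, and write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$. A \emph{neighbor} of $X$ is a vertex outside $X$ adjacent to a vertex of $X$. Two disjoint sets are \emph{adjacent} if an edge joins them. The set of edges with exactly one end in $X$ is $\delta(X)$.

Planarity will be used in two forms. First, $G$ has no \emph{$K_{3,3}$ minor} $(X_1,X_2,X_3;Y_1,Y_2,Y_3)$, meaning six disjoint connected sets with every $X_i$ adjacent to every $Y_j$. The second form is the following standard fact.

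\begin{lemma}\label{lem:order}
Suppose that $X$ and $V(G)\setminus X$ are nonempty and connected, and that $\delta(X)$ is finite. The drawing gives $\delta(X)$ a cyclic order with these properties.
\begin{enumerate}[(a)]
\item If $e_1,e_2,e_3,e_4$ occur in this order, then neither side contains two disjoint connected sets, one meeting $e_1$ and $e_3$ and the other meeting $e_2$ and $e_4$.
\item If one side is partitioned into two connected sets, then the edges meeting either set form an interval.
\item Let $X$ be partitioned into connected sets $X'$ and $X''$, both adjacent to $V(G)\setminus X$, with finitely many edges between them. Then the order on $\delta(X')$ is obtained from that on $\delta(X)$ by replacing the interval of edges meeting $X''$ with the edges between $X'$ and $X''$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each side take a finite connected subgraph containing the ends of the edges of $\delta(X)$. Contract the one outside $X$, and use the rotation at the resulting vertex. Enlarging the subgraphs does not change this order, so each assertion may be checked in a finite plane graph. There (a) follows from the Jordan curve theorem, (b) follows from (a), and (c) describes the effect of a further contraction.
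\end{proof}

Let $x,y$ be distinct vertices of a connected set $H$. We call $H$ a \emph{chain from $x$ to $y$} if each of its vertices lies on an $xy$-path in $H$. This is the usual notion of a chain of blocks.

\begin{lemma}\label{lem:chain}
\begin{enumerate}[(a)]
\item A connected set $H$ is a chain from $x$ to $y$ if and only if every nonempty subset of $H\setminus\{x,y\}$ has at least two neighbors in $H$. In that case $H-x$ and $H-y$ are connected.
\item If $W$ contains an $xy$-path, then the vertices on $xy$-paths in $W$ form a chain $C$, and each component of $W\setminus C$ has at most one neighbor in $C$.
\item A vertex $v$ of a chain $H$ lies in only finitely many connected subsets of $H\setminus\{x,y\}$ having at most two neighbors in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from Menger's Theorem. In (c), such a set is determined by $v$ and its two neighbors, and both neighbors lie on any fixed $xy$-path through $v$.
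\end{proof}

A \emph{region} is a chain $H$ from $x$ to $y$ such that $\delta(H)$ is finite and $O=V(G)\setminus H$ is nonempty and connected, together with the following distinguished edges:
\begin{itemize}
\item edges $e_x,e_y\in\delta(H)$ incident with $x$ and $y$, respectively;
\item unless $H=\{x,y\}$, an edge $e_u\in\delta(H)$ whose end $u$ in $H$ is neither $x$ nor $y$.
\end{itemize}
We call $x$ and $y$ the \emph{terminals}, $u$ the \emph{pivot}, and $H\setminus\{x,y\}$ the \emph{interior}. A \emph{boundary vertex} is a vertex of $H$ with a neighbor in $O$. The $5$-connectivity of $G$ is used through the following consequence.
\begin{equation}\label{five}
\begin{minipage}{0.8\textwidth}
A nonempty subset of a region that contains no boundary vertex has at least five neighbors in $G$.
\end{minipage}
\end{equation}
In particular, a nonempty interior contains a boundary vertex, so a pivot can always be chosen.

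\section{Limit Paths and Tutte Paths}\label{sec:limit}

Let $H$ be a region. We regard a finite $xy$-path as a vertex set ordered from $x$ to $y$. A \emph{limit path} is a linearly ordered set $P\subseteq H$ for which there are finite $xy$-paths $P_1,P_2,\dots$ in $H$ with the following property: for each finite set $S$, the ordered sets $P_n\cap S$ and $P\cap S$ are equal for all large $n$. An \emph{approximation} of $P$ means such a $P_n$, with $n$ as large as the argument requires.

Identifying a limit path with its order relation, we see that the limit paths form a closed subset of the compact metrizable space $\{0,1\}^{H\times H}$. By local finiteness, every vertex of $P-y$ has an immediate successor, to which it is adjacent. Likewise every vertex of $P-x$ has an immediate predecessor.

The components of $H\setminus P$ are the \emph{bridges} of $P$, and the neighbors in $H$ of a bridge are its \emph{attachments}. We call $P$ \emph{Tutte} if it contains the pivot, when there is one, and every bridge has at most two attachments. Each bridge then has exactly two attachments, by Lemma \ref{lem:chain}(a). By \eqref{five} each bridge contains a boundary vertex, so there are only finitely many. Let $\Sigma_0(H)$ be the set of Tutte limit paths of $H$.

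\begin{lemma}\label{lem:bridges}
Let $D$ be a union of bridges of some $P\in\Sigma_0(H)$. Then approximations of $P$ avoid $D$, and both $H\setminus D$ and $(H\setminus D)-x$ are connected.
\end{lemma}

\begin{proof}
An approximation avoids the finitely many vertices of $D$ adjacent to $P$, and hence avoids $D$. Each vertex of $P-x$ is joined to $y$ by a final segment of an approximation. Each remaining bridge has an attachment other than $x$, and $x$ is adjacent to its successor.
\end{proof}

The only result on Tutte paths that we need is Thomassen's theorem; see also \cite{cn}.

\begin{theorem}[Thomassen \cite{thomassen}]\label{thm:th}
Let $F$ be a finite $2$-connected plane graph with a facial cycle $C$. Let $a\in V(C)$, $b\in V(F)-a$ and $e\in E(C)$. Then $F$ has an $ab$-path $R$ through $e$ such that each component of $F-V(R)$ has at most three neighbors, and at most two if it meets $C$.
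\end{theorem}

\begin{lemma}\label{lem:exist}
For every region $H$, the set $\Sigma_0(H)$ is nonempty and compact.
\end{lemma}

\begin{proof}
A bridge with three attachments is witnessed by finitely many vertices, so $\Sigma_0(H)$ is closed.

Write $H$ as the union of an increasing sequence of finite subgraphs $F_n$, each of which is a union of $xy$-paths and contains all boundary vertices. In each $2$-connected block of $F_n$, consider the face containing the connected set $O$. Its boundary cycle contains the boundary vertices lying in that block, and also the two vertices where $xy$-paths enter and leave the block. Apply Theorem \ref{thm:th} in each such block, choosing $e$ incident with the pivot if the pivot lies in the block. We obtain an $xy$-path $P_n$ through the pivot such that each component of $F_n-P_n$ has at most three neighbors in $F_n$, and at most two if it contains a boundary vertex.

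Let $P$ be the limit of a convergent subsequence. A violation of either bound by a bridge of $P$ would have a finite witness, and so would appear in some $F_n$. Thus each bridge has at most three attachments. By \eqref{five} it contains a boundary vertex, and so it has at most two.
\end{proof}

A \emph{repetition} of a limit path $P$ is a pair $(\omega,v)$, where $\omega$ is an end of $G$ and $v\in P$, such that every $C(S,\omega)$ contains vertices of $P$ both before and after $v$.

\begin{lemma}\label{lem:arc}
If a limit path $P$ has no repetition, then $|G|$ contains an arc from $x$ to $y$ whose vertices are exactly those of $P$.
\end{lemma}

\begin{proof}
Between each vertex of $P$ and its successor insert the open edge joining them. Also insert one point in each \emph{gap}, meaning each partition of $P$ into a nonempty initial segment with no last element and a nonempty final segment with no first element. The resulting order is dense, complete and separable, and has endpoints. It is therefore homeomorphic to $[0,1]$. Map its vertices and edges to themselves in $|G|$.

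Let $g$ be a gap, and let $S$ be a finite set containing $x$ and $y$. Consider the vertices of $P$ strictly between the last vertex of $S$ before $g$ and the first vertex of $S$ after $g$. Any two of them are joined by a subpath of an approximation that avoids $S$, so they all lie in one component of $G-S$. These components are nested as $S$ grows, and so determine an end. Map $g$ to this end.

The map is continuous by construction. If two gaps had the same image $\omega$, any vertex $v$ between them would give a repetition $(\omega,v)$. So the map is injective, and since $|G|$ is Hausdorff its image is an arc.
\end{proof}

\section{Structural Results}\label{sec:struct}

In this section $H$ is a region with nonempty interior, and $O,x,y,u$ are as above. A \emph{split} of $H$ is a partition of $H$ into sets $B$, $\{u\}$, $A$ and $J$ such that
\begin{enumerate}[(S1)]
\item $B+u$ is a chain from $x$ to $u$, and $A+u$ is a chain from $u$ to $y$;
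\item only finitely many edges join $A$ to $B$;
\item either $J$ is empty, or $J$ is connected, is adjacent to $O$, and has exactly two neighbors in $H$, one in $A$ and one in $B$.
\end{enumerate}
By Lemma \ref{lem:chain}(a), both $A$ and $B$ are connected.

\begin{lemma}\label{lem:split}
The region $H$ has a split.
\end{lemma}

\begin{proof}
Take an $xy$-path through $u$, and let $R$ be the set of its vertices before $u$. Let $A+u$ consist of the vertices on $uy$-paths in $H\setminus R$, and let $B+u$ consist of the vertices on $xu$-paths in $H\setminus A$, where $u\notin A\cup B$. Let $J$ be the rest of $H$. Then $R\subseteq B$, and (S1) holds.

Each component of $H\setminus(R\cup(A+u))$ has at most one neighbor in $A+u$, and so is adjacent to the finite set $R$. Hence there are finitely many such components, and (S2) follows.

A component of $J$ has at most one neighbor in each of $A+u$ and $B+u$, and at least two in $H$. So it has one in $A$ and one in $B$, and by \eqref{five} it is adjacent to $O$. Two such components $J_1,J_2$ would give the $K_{3,3}$ minor $(J_1,J_2,u;O,A,B)$. This proves (S3).
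\end{proof}

Given a split, let $O^+=O\cup J$, which is connected. Make the cyclic order on $\delta(O^+)$ linear by starting at $e_u$. By Lemma \ref{lem:order}(b), the edges meeting $B$ form an interval, and so do those meeting $A$. Choose the direction so that the former come first. Let $e_B$ be the last edge of $\delta(O^+)$ meeting $B-x$, and let $e_A$ be the first meeting $A-y$, whenever these exist. Let $z_B\in B$ and $z_A\in A$ be their ends.

\begin{lemma}\label{lem:junction}
\begin{enumerate}[(a)]
\item If $J\neq\emptyset$, then its neighbor in $B$ is $x$ or $z_B$, and its neighbor in $A$ is $y$ or $z_A$.
\item Partition $H\setminus J$ into a set $F\supseteq B+u$ and a connected set $Y$ containing $y$, where $F\cap A$ is not adjacent to $O^+$. Let $L\subseteq F\setminus\{x,u\}$ be such that $L$ and $F\setminus L$ are connected. If $L$ is adjacent to both $O^+$ and $Y$, then $z_B\in L$. The same holds with $A,y$ and $B,x$ interchanged.
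\end{enumerate}
\end{lemma}

\begin{proof}
(a) The edges of $\delta(O^+)$ meeting $J$ form an interval. It avoids $e_u$, and contains an edge meeting $B$ and an edge meeting $A$. So it contains the last edge meeting $B$ and the first meeting $A$.

(b) Let $e$ join $L$ to $O^+$. Its end in $L$ lies in $B-x$, so $e_B$ exists. If $z_B\notin L$, then $e_u,e,e_B,e_y$ occur in this order. The disjoint connected sets $F\setminus L$ and $L\cup Y$ now contradict Lemma \ref{lem:order}(a).
\end{proof}

We shall choose a path in $A+u$ first, and pass some of its bridges to $B$. The danger is that the path chosen in $B+u$ then misses a set whose remaining neighbors lie in $A$. We now adjust the split to make such sets very special.

A \emph{corner} of a split is a nonempty connected set $L\subseteq B$ such that $L$ is not adjacent to $O^+$, $L$ has at most two neighbors in $B+u$, and $(B+u)\setminus L$ is a chain from $x$ to $u$. By \eqref{five}, a corner has at least three neighbors in $A$.

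A \emph{cap} is a set $K\subseteq A-y$, with three distinguished vertices called its \emph{ports}, such that
\begin{enumerate}[(K1)]
\item $K$ is not adjacent to $O^++u$, and has exactly two neighbors in $B$, called its \emph{feet};
\item the set $Q$ of vertices of $K$ other than the ports is nonempty and connected, and its neighbors are exactly the three ports and the two feet;
\item $A\setminus K$ is connected and is adjacent to each port.
\end{enumerate}

\begin{lemma}\label{lem:caps}
There are a split of $H$ and a finite family $\mathcal K$ of pairwise disjoint caps with the following property. Every corner consists of a single vertex $s$. This vertex is a foot of exactly one cap in $\mathcal K$, and that cap contains all neighbors of $s$ in $A$.
\end{lemma}

\begin{proof}
Define
\[
c(0)=0,\qquad c(1)=c(2)=1,\qquad c(j)=2\quad\text{for } j\ge3,
\]
and note that $c(i+j)\le c(i)+c(j)$. Given a split and a family $\mathcal K$, let $f(v)$, for $v\in B$, be the number of neighbors of $v$ in $A$ that lie in no cap of $\mathcal K$. The \emph{cost} is
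\[
3|\mathcal K|+\sum_{v\in B}c(f(v)).
\]
The \emph{weight} of $v\in B$ is $c(f(v))$ plus the number of caps of $\mathcal K$ having $v$ as a foot. Call $v$ \emph{exposed} if it has a neighbor in $A$. Exposed vertices have positive weight, so their number is at most the cost.

Start with any split and with $\mathcal K=\emptyset$. Suppose that a corner $L$ violates the conclusion. Move $L$ from $B$ to $A$, and discard all caps with a foot in $L$.

The result is a split. Indeed, $A\cup L+u$ is a chain by Lemma \ref{lem:chain}(a), because a subset of $L$ with at most one neighbor in it would have at most three neighbors in $G$. The other conditions are clear. The retained caps are not adjacent to $L$, while $L$ is adjacent to $A$, so they are still caps.

We now bound the change in cost. Let $w$ be the total weight of $L$ before the move. Let $g$ be the sum of $c(j)$ over the neighbors of $L$ in $B$, where $j$ is the number of edges from that neighbor to $L$. Thus $g\le4$. Discarding a cap saves $3$, and adds at most $2$ at a foot outside $L$. So it saves at least $1$ for each of its feet in $L$. By subadditivity, the cost rises by at most $g-w$. If $g\le w$ we do nothing further. Suppose that $g>w$.

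If $|L|\le2$, then $g\le2$, so $w=1$ and $L$ has exactly one exposed vertex $s$. A second vertex of $L$ would have degree at most three, so $L=\{s\}$. Since $s$ has at least three neighbors in $A$ and has weight $1$, it is a foot of exactly one cap and $f(s)=0$. Then $L$ does not violate the conclusion, contrary to assumption.

Hence $|L|\ge3$. By \eqref{five}, $L$ has at least three exposed vertices, since otherwise its unexposed vertices would form a nonempty set with at most four neighbors. So $w=3$ and $g=4$. Thus $L$ has exactly three exposed vertices, and has two neighbors $s,t\in B$, each adjacent to at least three vertices of $L$.

Let $Q$ be the set of unexposed vertices of $L$, and let $A^-$ denote $A$ before the move. If $Q$ were empty, then $s$, $t$ and $A^-$ would form a $K_{3,3}$ minor with the three vertices of $L$. By \eqref{five}, each component of $Q$ is adjacent to $s$, $t$ and all three exposed vertices. Two components, together with $A^-$, would again give a $K_{3,3}$ minor. So $Q$ is nonempty and connected, and after the move $L$ is a cap whose ports are its formerly exposed vertices. Add it to $\mathcal K$. The edges from $L$ to $s$ and $t$ are now paid for by the term $3$ instead of by $g$, and $3=w$.

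So in every case the cost does not rise. It remains to show that the process stops. Otherwise we obtain sets $B_0\supsetneq B_1\supsetneq\cdots$, whose intersection $B_\infty$ contains $x$. A vertex of $B_\infty$ with a neighbor in $B_0\setminus B_\infty$ is exposed from some stage on. As the cost is bounded, there are only finitely many such vertices. So only finitely many edges join $B_\infty$ to $B_0\setminus B_\infty$, and for large $n$ none of them lies in $B_n$. Since $B_n$ is connected, $B_n=B_\infty$ for all large $n$, a contradiction.
\end{proof}

\section{Paths and Arcs}\label{sec:arcs}

For every region $H$ with nonempty interior, fix a split and a family $\mathcal K$ as in Lemma \ref{lem:caps}. From now on, ``cap'' means a member of $\mathcal K$. We build Tutte limit paths of $H$ from those of smaller regions in three stages.

\medskip
\noindent\textbf{The first stage.} The chain $H_A=A+u$ has the connected complement $O^+\cup B$. Make it a region with terminal edges $e_u,e_y$ and pivot edge $e_A$. If $e_A$ does not exist and a pivot is needed, fix one arbitrarily.

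Take any $P_A\in\Sigma_0(H_A)$. Let $D$ be the union of the bridges of $P_A$ that are adjacent to $B$, and let $A'=A\setminus D$. By Lemma \ref{lem:bridges}, $A'$ is connected. Since $P_A$ contains its pivot, Lemma \ref{lem:junction}(b) shows that $D$ is not adjacent to $O^+$.

\medskip
\noindent\textbf{The second stage.} Let $H_B=(B+u)\cup D$. This is a chain from $x$ to $u$, by Lemma \ref{lem:chain}(a). Indeed, a nonempty subset of a component of $D$ with at most one neighbor in $H_B$ would have at most three neighbors in $G$, contradicting \eqref{five}. The complement $O^+\cup A'$ is connected, and $\delta(H_B)$ is finite. Make $H_B$ a region with terminal edges $e_x,e_u$ and pivot edge $e_B$, using the same convention as before if $e_B$ does not exist.

Take any $P_B\in\Sigma_0(H_B)$. By Lemmas \ref{lem:bridges} and \ref{lem:junction}(b), no bridge of $P_B$ is adjacent to both $O^+$ and $A'$. Call a bridge of $P_B$ \emph{stray} if it is not adjacent to $O^+$. By \eqref{five}, the stray bridges are exactly those adjacent to $A'$.

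\begin{lemma}\label{lem:stray}
Each stray bridge consists of a single vertex, which forms a corner and has no neighbor in $D$.
\end{lemma}

\begin{proof}
Let $L$ be a stray bridge, with attachments $l_1,l_2$. If $L\subseteq D$, then $L$ lies in one bridge of $P_A$ and has at most four neighbors, contradicting \eqref{five}. So $L$ meets $B$.

Each component of $L\cap B$ has at least two neighbors in the chain $B+u$, and these must be $l_1$ and $l_2$. By \eqref{five} it is also adjacent to $A$. Let $L_0$ be such a component. Take an $xu$-path in $B+u$ through $L_0$, delete its segment between $l_1$ and $l_2$, including these vertices, and add $O$. The resulting set $Z$ is connected, avoids $L\cup A$, and is adjacent to $l_1$, $l_2$ and $y$. A second component $L_0'$ would give the $K_{3,3}$ minor $(L_0,L_0',Z;l_1,l_2,A)$. Hence $L\cap B=L_0$.

Let $W=(B+u)\setminus L_0$. We claim the following.
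\begin{equation}\label{jump}
\begin{minipage}{0.8\textwidth}
Let $X_1,X_2\subseteq W$ be disjoint connected sets, each adjacent to both $L_0$ and $O^+$. Then no path from $X_1$ to $X_2$ has a nonempty set $I$ of inner vertices contained in $D\setminus L$.
\end{minipage}
\end{equation}
Suppose there is such a path, and let $Y$ be the component of $A\setminus I$ containing $A'$. Then $Y$ is adjacent to $O^+$, because it contains $y$. It is adjacent to $I$, because $A$ is connected. It is adjacent to $L_0$, because $L$ is connected, is adjacent to $A'$, and has $L\setminus L_0\subseteq A\setminus I$. So $(L_0,I,O^+;X_1,X_2,Y)$ is a $K_{3,3}$ minor. This proves \eqref{jump}.

Let $R$ be an approximation of $P_B$ that contains $l_1$ and $l_2$ and avoids $L$. Each component of $W$ contains $l_1$ or $l_2$. If there were two components, one would contain $x$ and the other $u$. Then $R$ would pass between them through $D\setminus L$, contrary to \eqref{jump}. So $W$ is connected.

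Let $C$ be the chain formed by the $xu$-paths in $W$, and let $X$ be any component of $W\setminus C$. Then $X$ has exactly one neighbor in $C$. As $B+u$ is a chain, $X$ is adjacent to $L_0$, and so it contains $l_1$ or $l_2$. The set $W\setminus X$ is connected and contains $u$. It is adjacent to $L_0$, since otherwise $L_0\cup X$ would have only one neighbor in $B+u$. The path $R$ enters and leaves $X$, and it cannot do both by edges at the one neighbor of $X$ in $C$. So it passes between $X$ and $W\setminus X$ through $D\setminus L$. By \eqref{jump}, $X$ is not adjacent to $O^+$.

It follows that $(B+u)\setminus C$ is connected, has at most two neighbors in $B+u$, and is not adjacent to $O^+$. It is therefore a corner containing $L_0$. By Lemma \ref{lem:caps}, this corner is a single vertex $s$, and $L_0=\{s\}$.

Finally, suppose that $s$ is adjacent to a component $D_0$ of $D$. Then $D_0\subseteq L$, so its only possible neighbors are $s,l_1,l_2$ and its two attachments on $P_A$. By \eqref{five}, it is adjacent to all five. Applying \eqref{five} to $D_0+s$ shows that $s$ has a neighbor in $A\setminus D_0$. This set is connected by Lemma \ref{lem:bridges}, so $(D_0,s,Z;l_1,l_2,A\setminus D_0)$ is a $K_{3,3}$ minor. Hence $s$ has no neighbor in $D$, and $L=\{s\}$.
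\end{proof}

We call the vertices of the stray bridges \emph{stray} too. By Lemma \ref{lem:caps}, each is a foot of exactly one cap, and has at least three neighbors in that cap.

\medskip
\noindent\textbf{The third stage.} A path can cross a cap only once, because there are only three ports. This lets us replace the crossing by one that collects the stray feet.

\begin{lemma}\label{lem:reroute}
Let $K$ be a cap with a stray foot, and let $Q$ be as in (K2).
\begin{enumerate}[(a)]
\item The ports can be named $p,p',r$ so that $p$ precedes $p'$ on $P_A$, and the vertices strictly between them form either $Q$ or $Q+r$.
\item Let $T$ consist of the stray feet of $K$, together with $r$ in the second case of (a). Then $H_K=Q\cup T\cup\{p,p'\}$ can be made a region with terminals $p,p'$ in which every Tutte limit path contains all of $H_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s,t$ be the feet, with $s$ stray.

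(a) By Lemma \ref{lem:stray}, no bridge of $P_A$ is adjacent to $s$. Since $s$ has a neighbor in $Q$, the path $P_A$ meets $Q$. Each maximal segment of an approximation within $Q$ is preceded and followed by ports. So at least two ports lie on $P_A$, and there is either one such segment or there are two joined at a port. The roles of the three ports are the same in all approximations that agree with $P_A$ on the ports and their neighbors.

It remains to see that $Q\subseteq P_A$. If a bridge met $Q$, the only possible neighbors of its intersection with $Q$ would be its two attachments, the foot $t$, and one port. This contradicts \eqref{five}.

(b) Each vertex of $T$ has at least two neighbors in $Q\cup\{p,p'\}$. A nonempty subset of $Q$ has at least five neighbors in $G$, and at most three of them lie outside $Q\cup\{p,p'\}$. So $H_K$ is a chain from $p$ to $p'$, by Lemma \ref{lem:chain}(a). Also $\delta(H_K)$ is finite.

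Next we check that the complement of $H_K$ is connected. The set $M=O^+\cup\{u\}\cup(A\setminus K)$ is connected and is adjacent to each port. If $t\notin T$, then $(B+u)-s$ is a chain, and so is connected. If $t\in T$, then no component of $B\setminus\{s,t\}$ is adjacent to $K$, so by \eqref{five} each is adjacent to $M$. In both cases the complement is connected. The vertices $p,p'$ and those of $T$ all have neighbors in it.

If $t$ is stray, then $s$ and $t$ are not both adjacent to $r$. To see this, let $Z$ be the component of $(O^+\cup B+u)\setminus\{s,t\}$ containing $O$. Since $(B+u)-s$ and $(B+u)-t$ are chains, $Z$ is adjacent to both $s$ and $t$. If both were adjacent to $r$, then $(Q,r,Z;s,t,(A\setminus K)+p)$ would be a $K_{3,3}$ minor.

If $r\in T$, let $r$ be the pivot. Otherwise let the pivot be the vertex of $T$ adjacent to $r$, if there is one, and any vertex of $T$ if not. In every case, each vertex of $T$ other than the pivot is a stray foot with at least three neighbors in $K\cap H_K$.

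Suppose that a Tutte limit path of $H_K$ has a bridge $L$. By the last sentence, $L$ is not a subset of $T$, so it meets $Q$. The neighbors of $L\cap Q$ lie among $r,s,t$ and the two attachments of $L$. By \eqref{five}, these are five distinct vertices, all adjacent to $L\cap Q$. Hence $T\subseteq L$, which is impossible because the pivot lies in $T$.
\end{proof}

For each cap $K$ with a stray foot, take any $P_K\in\Sigma_0(H_K)$. Form $P$ by following $P_B$ from $x$ to $u$, and then following $P_A$ from $u$ to $y$, with its segment from $p$ to $p'$ replaced by $P_K$ for each such cap. We say that $P$ is \emph{assembled} from these paths. The next lemma plays the part of the Jigsaw Principle of \cite{be}.

\begin{lemma}\label{lem:jigsaw}
Every assembled path $P$ belongs to $\Sigma_0(H)$.
\end{lemma}

\begin{proof}
Approximations of $P_A$ avoid $D$, and approximations of $P_B$ avoid the stray vertices. The caps are disjoint, and no stray vertex is a foot of two of them. So the same construction, applied to approximations, gives finite $xy$-paths through $u$ converging to $P$.

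The vertices of $H$ missed by $P$ are those of $J$, of the bridges of $P_A$ not adjacent to $B$, and of the bridges of $P_B$ that are not stray. The two neighbors of $J$ in $H$ lie on $P$, by Lemma \ref{lem:junction}(a). A bridge of $P_B$ that is not stray has no neighbor in $A'$. Hence each of the listed sets has only two neighbors in $H$, and both lie on $P$.
\end{proof}

The \emph{pattern} of an assembly consists of $D$, the set of stray vertices, and the data $p,p',T$ for each cap that is used. There are finitely many patterns, by (S2) and Lemma \ref{lem:chain}(c). For each pattern we fix, once and for all, the distinguished edges left unspecified above. The regions $H_A$, $H_B$ and $H_K$ that occur in some assembly are the \emph{children} of $H$. Each is a subset of $H$.

\begin{lemma}\label{lem:progress}
There is no infinite sequence of regions $H_0,H_1,\dots$, each a child of the one before, whose interiors have a common vertex.
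\end{lemma}

\begin{proof}
Suppose that the set $I$ of vertices interior to every $H_n$ is nonempty. A terminal of a region is not interior to any child, so at most two vertices outside $I$ belong to every $H_n$. The graph $G$ stays connected when these are deleted. So some edge $e$ joins a vertex $v\in I$ to a vertex outside some $H_n$. After discarding initial terms, we may assume that $e\in\delta(H_n)$ for all $n$. Since a pivot is not interior to any child, $v$ is never a pivot.

Let $H=H_n$. The edges $e_x,e_u,e_y$ cut the cyclic order on $\delta(H)$ into three segments. Let $\mu_n$ count the edges in the segment containing $e$ whose end in $H$ is not $x$, $y$ or $u$. Call $e$ \emph{far} in $H$ if this segment is the one between $e_x$ and $e_y$. We show that $\mu_{n+1}\le\mu_n$, with equality only if $e$ is far in $H_{n+1}$ but not in $H_n$. This gives $\mu_{n+2}<\mu_n$ for all $n$, which is impossible.

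As $v$ is adjacent to $O$, it lies neither in $D$ nor in any $H_K$. So either $v\in B$ and $H_{n+1}=H_B$, or $v\in A$ and $H_{n+1}=H_A$. These cases are symmetric, and we treat the first. Then $e_B$ exists. By Lemma \ref{lem:order}(c), $\delta(H_B)$ arises from $\delta(H)$ in two steps. First the edges meeting $J$ are replaced by the edges from $J$ to its two neighbors in $H$. These lie between $e_x$ and $e_y$, by the proof of Lemma \ref{lem:junction}(a). Then the interval of edges meeting $A$ is replaced by the edges between $H_B$ and $A'$.

Suppose that $e$ lies between $e_u$ and $e_x$. This segment is unchanged in $\delta(H_B)$, where it runs between the two terminal edges. If $e_B$ lies in it, then $\mu_{n+1}<\mu_n$. If not, then $\mu_{n+1}\le\mu_n$, and $e$ has become far.

Otherwise $e$ is far in $H$, and $e_B$ comes after $e$. The new segment of $e$ runs from $e_x$ to $e_B$. If $e_B\in\delta(H)$, then $e_B$ was counted before and is not counted now. If $e_B$ joins $J$ to $z_B$, then the only new edges in the segment end at the new pivot $z_B$, and are not counted. In that case the edges from $J$ to $O$, which were counted, have gone. Either way $\mu_{n+1}<\mu_n$.
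\end{proof}

We now take the limit over all levels of assembly at once.

\begin{theorem}\label{thm:arc}
Every region has a Tutte limit path with no repetition. Consequently there is an arc in $|G|$ between its terminals, whose vertices lie in the region and include the pivot, such that each component of the region missed by the arc has at most two neighbors in the region.
\end{theorem}

\begin{proof}
If $H=\{x,y\}$, let $\Sigma_n(H)=\Sigma_0(H)$ for all $n$. Otherwise let $\Sigma_{n+1}(H)$ be the set of paths assembled from some $P_A\in\Sigma_n(H_A)$, some $P_B\in\Sigma_n(H_B)$ and paths $P_K\in\Sigma_n(H_K)$.

The three stages work for arbitrary choices of these paths. So by Lemmas \ref{lem:exist} and \ref{lem:jigsaw} and induction, the sets $\Sigma_n(H)$ are nonempty and form a decreasing sequence.

Having a given pattern is a closed condition. It asks that $P_A$ avoid $D$, contain the neighbors of $D$ in $H_A$ and the vertices of $A'$ adjacent to $B$, and behave in a given way at the ports and their neighbors. It also specifies which of the vertices adjacent to $A'$ lie on $P_B$. For a fixed pattern, assembly is a continuous map. As there are finitely many patterns, induction shows that every $\Sigma_n(H)$ is compact. Hence
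\[
\Sigma(H)=\bigcap_{n\ge0}\Sigma_n(H)
\]
is nonempty.

If $H$ has nonempty interior, then each $P\in\Sigma(H)$ is assembled from members of $\Sigma(H_A)$, $\Sigma(H_B)$ and the sets $\Sigma(H_K)$. Indeed, some one pattern yields $P$ from members of the corresponding sets $\Sigma_n$ for infinitely many $n$. The tuples of paths that do so form a decreasing sequence of nonempty compact sets, and we take a tuple in their intersection.

Suppose that some $P\in\Sigma(H)$ has a repetition $(\omega,v)$. Then $v$ is interior to $H$. Assemble $P$ as in the last paragraph. Let $S$ consist of the ends of the finitely many edges in $\delta(H_B)$ and in the sets $\delta(H_K)$. Then $C(S,\omega)$ lies in $H_B$, or lies in some $H_K$, or avoids all of these.

In the first two cases, the vertices of $P$ in $C(S,\omega)$ are those of $P_B$ or of $P_K$. This path is an interval of $P$, so $(\omega,v)$ is a repetition of it.

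In the third case, the vertices of $P$ in $C(S,\omega)$ are those of $P_A$, in the same order. Then $(\omega,v)$ is a repetition of $P_A$, unless $v$ is interior to some $H_K$. If it is, choose a vertex $v'\in Q$ adjacent to a foot of $K$. Both $v$ on $P$ and $v'$ on $P_A$ lie between $p$ and $p'$, so $(\omega,v')$ is a repetition of $P_A$. Here $v$ is not a boundary vertex of $H$, whereas $v'$ is a boundary vertex of $H_A$.

So some child has a path in its set $\Sigma$ with a repetition, and the argument can be repeated forever. The vertex of the repetition changes only when a vertex off the boundary is replaced by a boundary vertex. A boundary vertex remains one in every child containing it, so this happens at most once. From some point on, a fixed vertex is therefore interior to all the regions, contradicting Lemma \ref{lem:progress}.

Thus no member of $\Sigma(H)$ has a repetition, and Lemma \ref{lem:arc} supplies the arc.
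\end{proof}

\section{Hamilton Circles}\label{sec:circles}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let the given edges be $ox$ and $oy$, and let $u$ be a third neighbor of $o$. The graph $H=G-o$ is $4$-connected, so it is a chain from $x$ to $y$. With the edges $ox$, $oy$ and $ou$ it is a region. The arc given by Theorem \ref{thm:arc} contains $x$, $y$ and $u$. A component of $H$ missed by the arc would be separated from one of these by two vertices, which is impossible. So the arc contains every vertex of $H$, and adding $ox$ and $oy$ gives a Hamilton circle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Adding an edge to $G$, or deleting a vertex from it, does not change its ends. For (a), take a Hamilton circle of $G+xy$ through $xy$, and delete the inner points of that edge.

For (b), let $o$ be a neighbor of $v$, and let $x,y,u$ be three other neighbors of $o$. The graph $H=G-\{o,v\}$ is $3$-connected and has connected complement, so it is a region with terminals $x,y$ and pivot $u$. As before, the arc given by Theorem \ref{thm:arc} contains all of $H$. Adding $ox$ and $oy$ gives a Hamilton circle of $G-v$.
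\end{proof}

The argument does not prove Conjecture \ref{conj} for graphs of connectivity exactly four. One obstacle appears in the first paragraph of the proof of Lemma \ref{lem:stray}. A set missed by both $P_A$ and $P_B$ may have four neighbors, two on each path. In a $4$-connected graph many such sets can lie along a single cut, and we do not know how to collect them all.

\end{document}
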